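# The Capacity Region of Multi-Antenna Wireless Multicast Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

A transmitter with $M$ antennas and no channel knowledge multicasts to $N$ single-antenna users over quasi-static Rayleigh fading. Mirghaderi, Bayesteh and Khandani studied the optimal tradeoff between coverage and expected rate for $M=1$. For $M>1$ the channel is not degraded, and they showed only that isotropic superposition coding is asymptotically optimal when $M$ grows at least like $\log N$. We prove that this scheme is exactly optimal among all codes. Under the soft coverage constraint, this holds for every $M$, $N$ and power. Under the hard coverage constraint, it holds up to an explicit outage probability, and for every outage probability if time sharing across blocks is allowed. Without time sharing, some restriction is necessary. We also find the sharp constant in the $\log N$ law. Finally, we show that exact optimality fails when both ends have two or more antennas: at low power $P$, isotropic layering falls short of the expected capacity by an amount of exact order $P^3$.

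## I. Introduction

In scalable video broadcasting, one signal must give a basic service to every subscriber and a better service to those with good channels. If the fading is slow and unknown to the transmitter, the two goals compete for power. Extra transmit antennas help, because they make deep fades rare. However, channel vectors that point in different directions are not ordered by degradedness, so the classical broadcast converse no longer applies.

In [1], this tradeoff is formulated under a *hard* coverage constraint, which bounds an outage probability, and a *soft* one, which bounds the expected rate of the worst user. Superposition coding is proved optimal there for one transmit antenna, building on the broadcast approach of [2]. For the MISO channel, [1] proposes isotropic Gaussian layers as a suboptimal scheme and shows that it is asymptotically optimal for many antennas. Layered schemes for multi-antenna channels are developed in [2], [3] and surveyed in [4].

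The closest later work is [5], where isotropic covariances are shown to maximize the single-user MISO expected rate among Gaussian layered codes. Remark 5 of that paper infers from non-degradedness that the resulting value is not the largest average rate of the channel. Theorem 4 below shows that it is. In [6], the covariance minimizing the MISO outage probability of a single layer is determined. Scaling laws for the average multicast rate appear in [7].

In this work, we prove a converse for arbitrary codes, in which different channel states may decode unrelated parts of the message. Receivers on one ray through the origin of the channel space form a degraded channel. We bound the power that each ray requires and then average over rays. This yields the soft coverage region for all parameters, and the hard coverage region in a range of outage probabilities which, for $M=1$, is the range treated in [1]. We then disprove the two natural extensions, to all outage probabilities and to multi-antenna receivers.

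Several tools are borrowed. Lemma 1 is the argument of Bergmans [9]. The expression of power as a convex functional of the cumulative rate is used in [10], and Lemma 2 follows the parametrization by interference level in [1]. Optimizing along rays is a technique of Armstrong [11] in nonlinear pricing, and identity (14) is an analogue of Myerson's virtual surplus formula [12].

Section II describes the model, and Section III proves the bound along rays. Sections IV and V treat hard and soft coverage. Section VI considers multi-antenna receivers, and Section VII concludes.

Logarithms are natural and rates are in nats. We write $(\cdot)^\dagger$ for the conjugate transpose, $1_{\mathcal A}$ for an indicator, $x_+=\max(x,0)$ and $\log^+x=(\log x)_+$. Entropy and differential entropy are denoted by $H(\cdot)$ and $h(\cdot)$.

## II. System Model

User $i\in\{1,\dots,N\}$ receives

$$y_i=\mathbf h_i^\dagger\mathbf x+n_i,\tag{1}$$

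where $n_i\sim\mathcal{CN}(0,1)$ is white noise. The vectors $\mathbf h_i\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$ are independent and constant over a block, and each is known only to its own receiver.

Write $\mathbf h=\sqrt{Ms}\,\mathbf u$. The direction $\mathbf u$ is uniform on the unit sphere and independent of the gain $s$. The gain has density $f(s)=M^Ms^{M-1}e^{-Ms}/(M-1)!$ and tail $\bar F(s)=\int_s^\infty f$. The function $\kappa(s)=sf(s)/\bar F(s)$ satisfies

$$\frac1{\kappa(s)}=\int_0^\infty(1+v)^{M-1}e^{-Msv}\,dv.\tag{2}$$

Hence $\kappa$ increases from $0$ to $\infty$ with positive derivative. Define $s_c$ by $\kappa(s_c)=1$. Since $1+v\le e^v$, we have $s_c\le1$, with equality for $M=1$.

**Definition 1** *A scheme of power $P>0$ is a sequence of codes, with block lengths $n\to\infty$, together with a measurable rate function $R(\mathbf h)\ge0$. Each code maps a finite message to an input $\mathbf X^n$ with $E\|\mathbf X^n\|^2\le nP$. For almost every $\mathbf h$, there must be functions $U_{n,\mathbf h}$ of the message such that the output $Y_{\mathbf h}^n$ satisfies*

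$$H(U_{n,\mathbf h}\mid Y_{\mathbf h}^n)=o(n),\qquad \liminf_{n}\frac1nH(U_{n,\mathbf h})\ge R(\mathbf h).\tag{3}$$

By Fano's inequality, this includes reliable decoding of any state-dependent subset of the message bits, as in the notion of expected capacity [8]. A receiver can add noise to its output, so we take $R(\sqrt{Ms}\,\mathbf u)$ to be nondecreasing in $s$.

The performance measures are those of [1]:

- The *expected typical rate* is $R_{ave}=E[R(\mathbf h)]$.
- The *expected multicast rate* is $R_{mul}=E[\min_iR(\mathbf h_i)]$.
- For $0<\epsilon<1$, the scheme *covers* at rate $R_\epsilon$ if $\Pr\{\min_iR(\mathbf h_i)\ge R_\epsilon\}\ge1-\epsilon$.

The hard and soft *capacity regions* consist of the nonnegative pairs $(R_\epsilon,R_{ave})$ and $(R_{mul},R_{ave})$ that some scheme attains or dominates. Our converses do not require the users to recover the same data. The codes that meet them have nested messages, so the minimum rate is in fact common to all users.

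## III. Broadcast Model for an Unknown MISO Channel

**Definition 2** *A profile is a nondecreasing function $\varphi:(0,\infty)\to[0,\infty)$. Its cost is*

$$\mathcal E(\varphi)=\int_0^\infty\frac{e^{\varphi(s)}-1}{s^2}\,ds.\tag{4}$$

Consider a step profile that jumps from $r_{j-1}$ to $r_j$ at $s_j$, where $s_1<\dots<s_k$ and $r_0=0$. With $x_j=1/s_j$ and $x_{k+1}=0$, its cost is $\sum_j(e^{r_j}-1)(x_j-x_{j+1})$. Define interference levels $p_0\ge\dots\ge p_k=0$ by

$$r_j-r_{j-1}=\log\frac{p_{j-1}+x_j}{p_j+x_j}=\int_{p_j}^{p_{j-1}}\frac{s_j\,dp}{1+ps_j}.\tag{5}$$

Then $e^{r_{j-1}}p_{j-1}-e^{r_j}p_j=x_j(e^{r_j}-e^{r_{j-1}})$. Summing over $j$ gives $p_0=\mathcal E(\varphi)$.

**Lemma 1** *Let $Z\in\mathbb C^n$ satisfy $E\|Z\|^2\le nb$. Let $V_0$ be constant, and let $V_{j-1}$ be a function of $V_j$ for $1\le j\le k$. Let $Y_j$ be $Z$ plus white Gaussian noise of variance $x_j$, independent of $(Z,V_k)$. Then the step profile with jumps $r_j-r_{j-1}=\frac1nI(V_j;Y_j\mid V_{j-1})$ at $s_j=1/x_j$ has cost at most $b$.*

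*Proof:* Put $\mathcal N(Y|V)=(\pi e)^{-1}e^{h(Y|V)/n}$, $a_j=\mathcal N(Y_j|V_j)$, $b_j=\mathcal N(Y_j|V_{j-1})$ and $b_{k+1}=0$. By the conditional entropy power inequality, adding independent white Gaussian noise of variance $x$ raises $\mathcal N$ by at least $x$. Thus $a_j\ge b_{j+1}+x_j-x_{j+1}$, and

$$e^{r_{j-1}}b_j=e^{r_j}a_j\ge e^{r_j}b_{j+1}+e^{r_j}(x_j-x_{j+1}).$$

Sum over $j$ and use $b_1\le b+x_1$. ■

**Theorem 1** *(a) For every scheme of power $P$, the profiles $\varphi_{\mathbf u}(s)=R(\sqrt{Ms}\,\mathbf u)$ satisfy*

$$E_{\mathbf u}\,\mathcal E(\varphi_{\mathbf u})\le P.\tag{6}$$

*(b) If $\mathcal E(\varphi)\le P$, then isotropic Gaussian superposition coding achieves the rate function $R(\mathbf h)=\varphi(\|\mathbf h\|^2/M)$.*

*Proof:* (a) Pass to a subsequence along which the time-averaged second moment matrix of the input converges to some $\mathbf K$, with $\operatorname{tr}\mathbf K\le P$. For almost every $\mathbf u$, condition (3) holds for almost every $s$. Fix such a direction and such gains $s_1<\dots<s_k$, and let $U_1,\dots,U_k$ be the variables decoded there.

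After scaling, receiver $j$ observes $Y_j$, which is $Z=\sqrt M\,\mathbf u^\dagger\mathbf X^n$ plus noise of variance $1/s_j$. Let $V_j=(U_1,\dots,U_j)$. These receivers are degraded, so

$$H(V_j|Y_j)\le\sum_{i\le j}H(U_i|Y_i)=o(n).$$

The rates in Lemma 1 therefore satisfy $nr_j=H(V_j)-o(n)$, and $\liminf r_j\ge\varphi_{\mathbf u}(s_j)$. Hence the step profile with values $\varphi_{\mathbf u}(s_j)$ has cost at most $M\mathbf u^\dagger\mathbf K\mathbf u$. Refining the grid and using monotone convergence gives $\mathcal E(\varphi_{\mathbf u})\le M\mathbf u^\dagger\mathbf K\mathbf u$. The mean of the right side is $\operatorname{tr}\mathbf K$.

(b) For a step profile of cost less than $P$, give layer $j$ the rate (5) and an independent $\mathcal{CN}(\mathbf 0,(p_{j-1}-p_j)\mathbf I/M)$ codebook. In every direction, successive decoding recovers the first $j$ layers when $s>s_j$.

For general $\varphi$, take step profiles of cost less than $P$ that converge to $\varphi$ almost everywhere. For the $l$th one, choose a long codebook that meets the power constraint and whose error probability, averaged over $\mathbf h$, is at most $2^{-l}$. The error probabilities are then summable for almost every $\mathbf h$, and Fano's inequality gives (3). ■

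We will also need the solution of the scalar problem.

**Lemma 2** *Let $w$ be positive, continuous and decreasing on $[0,\infty)$, with $sw(s)\to0$ as $s\to\infty$. The maximum of $\int\varphi\,d(-w)$ over profiles of cost at most $b$ is*

$$\Phi_w(b)=\int_0^b\max_{s>0}\frac{s\,w(s)}{1+ps}\,dp,\tag{7}$$

*which is increasing and concave in $b$. If $s(p)$ attains the inner maximum, an optimal profile is*

$$\varphi(s)=\int_0^b1_{\{s(p)<s\}}\frac{s(p)}{1+ps(p)}\,dp.\tag{8}$$

*Proof:* The integrand of (7) is positive and decreasing, which gives monotonicity and concavity. For a step profile the objective is $\sum_jw(s_j)(r_j-r_{j-1})$. By (5), this is at most $\Phi_w(p_0)\le\Phi_w(b)$. Monotone approximation extends the bound to all profiles.

The mixed derivative of $\log(s/(1+ps))$ is strictly negative, so $s(p)$ is nonincreasing. Approximate $s(p)$ uniformly on $[0,b]$ by nonincreasing step functions. By (5), this gives step profiles of cost $b$ that converge to (8) almost everywhere. Thus (8) has cost at most $b$ by Fatou's lemma, and its objective equals (7) by Fubini's theorem. ■

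## IV. Hard Coverage Constraint

Define $s_\epsilon$ by $\bar F(s_\epsilon)^N=1-\epsilon$, and put $x_\epsilon=1/s_\epsilon$ and $x_c=1/s_c$. Let

$$G(x)=\bar F(1/x),\qquad G(0)=0,\qquad m(s)=s^2f(s)=G'(1/s).$$

The function $m$ increases up to $s=1+1/M$ and decreases afterwards. So $G$ is strictly convex below $M/(M+1)$ and strictly concave above it. The ratio $G(x)/x$ is largest at $x_c$, because $(s\bar F)'=(1-\kappa)\bar F$. Therefore the least concave majorant $\hat G$ of $G$ equals $m(s_c)x$ on $[0,x_c]$ and equals $G$ on $[x_c,\infty)$.

For a profile $\varphi$ and $r>0$, let $\xi(r)=\sup\{x>0:\varphi(1/x)\ge r\}$, with $\sup\emptyset=0$. This is the largest noise level at which rate $r$ is decoded. It is nonincreasing in $r$, and

$$\Pr\{\varphi(s)\ge r\}=G(\xi(r)),\qquad E\varphi(s)=\int_0^\infty G(\xi(r))\,dr,\qquad \mathcal E(\varphi)=\int_0^\infty e^r\xi(r)\,dr.\tag{9}$$

**Theorem 2** *Suppose that $\kappa(s_\epsilon)\le1$, or equivalently $\epsilon\le1-\bar F(s_c)^N$. Then the hard capacity region is given by*

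$$R_\epsilon\le\log(1+Ps_\epsilon),\qquad R_{ave}\le\int_0^\infty\varphi^*(s)f(s)\,ds,$$

*where*

$$\varphi^*(s)=\max\left\{R_\epsilon1_{\{s\ge s_\epsilon\}},\ \log^+\frac{m(\min(s,s_c))}{\lambda}\right\}\tag{10}$$

*and $\lambda>0$ is chosen so that $\mathcal E(\varphi^*)=P$. Isotropic superposition coding achieves this region.*

*Proof:* Take any scheme that covers at rate $R_\epsilon$. Let $\xi_{\mathbf u}$ correspond to $\varphi_{\mathbf u}$, and put $\bar\xi=E_{\mathbf u}\xi_{\mathbf u}$. By (6), (9) and Jensen's inequality,

$$\int_0^\infty e^r\bar\xi\,dr\le P,\qquad R_{ave}\le\int_0^\infty\hat G(\bar\xi)\,dr,\qquad \hat G(\bar\xi(r))\ge G(x_\epsilon)\quad(0<r\le R_\epsilon).\tag{11}$$

By hypothesis $x_\epsilon\ge x_c$, so $G(x_\epsilon)=\hat G(x_\epsilon)$. As $\hat G$ is strictly increasing, $\bar\xi\ge x_\epsilon$ on $(0,R_\epsilon]$. In particular $x_\epsilon(e^{R_\epsilon}-1)\le P$, which is the first bound.

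The cost of (10) is continuous in $\lambda$. It equals $x_\epsilon(e^{R_\epsilon}-1)$ at $\lambda=m(s_c)$ and tends to infinity as $\lambda\to0$. So the required $\lambda$ exists.

Let $\xi_\lambda(r)$ be the solution $x\ge x_c$ of $G'(x)=\lambda e^r$ if $\lambda e^r\le m(s_c)$, and zero otherwise. It maximizes the concave function $\hat G(x)-\lambda e^rx$ over $x\ge0$. The function corresponding to $\varphi^*$ is

$$\xi^*(r)=\max\{x_\epsilon1_{\{r\le R_\epsilon\}},\ \xi_\lambda(r)\},$$

so it maximizes the same function over $x\ge x_\epsilon1_{\{r\le R_\epsilon\}}$. Its values lie in $\{0\}\cup[x_c,\infty)$, where $\hat G=G$. Consequently,

$$\hat G(\bar\xi(r))-\lambda e^r\bar\xi(r)\le G(\xi^*(r))-\lambda e^r\xi^*(r).$$

Integrating and using (11) gives $R_{ave}\le E\varphi^*(s)$. Conversely, $\varphi^*$ covers at rate $R_\epsilon$ and is achievable by Theorem 1(b). ■

For $M=1$, the hypothesis is the standing assumption $s_\epsilon\le1$ of [1, Section IV]. It holds for $\epsilon\le1-0.52^N$ when $M=2$, and for $\epsilon\le1-0.66^N$ when $M=4$. Outside this range, the loss can still be bounded.

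**Corollary 1** *For every $\epsilon$, isotropic superposition coding with power $(1-\epsilon)^{-1/N}P$ achieves the entire hard capacity region of power $P$.*

*Proof:* We may assume $s_\epsilon>s_c$. Put $\mu=G(x_\epsilon)=(1-\epsilon)^{1/N}$. The bounds (11) hold for every $\epsilon$, and $\hat G(x)\le x/x_c$. Hence $\bar\xi/\mu\ge x_c$ on $(0,R_\epsilon]$. Repeat the proof of Theorem 2 with $\bar\xi/\mu$, $s_c$ and $P/\mu$ in place of $\bar\xi$, $s_\epsilon$ and $P$. ■

Whether any loss occurs depends on *time sharing across blocks*. By this we mean using finitely many schemes on a known schedule, with the power, the coverage probability and $R_{ave}$ all averaged over blocks.

**Theorem 3** *(a) With time sharing across blocks, for every $M$, $N$, $P$ and $\epsilon$, each achievable pair $(R_\epsilon,R_{ave})$ is achieved by at most four isotropic superposition schemes.*

*(b) Without it, suppose that $M\ge2$ and $\kappa(s_\epsilon)>2$. For all sufficiently small $P$, the hard capacity region is strictly larger than the region of isotropic superposition coding.*

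*Proof:* (a) Associate with a profile the vector

$$\big(\mathcal E(\varphi),\ \Pr\{\varphi(s)\ge R_\epsilon\}^N,\ E\varphi(s)\big).$$

Average the vectors of the profiles $\varphi_{\mathbf u}$ over $\mathbf u$ and over the schedule. The first coordinate of the mean is at most $P$ by (6), and the third is $R_{ave}$. The second is at least the coverage probability, by convexity of $x^N$. The mean of a random vector in $\mathbb R^3$ is a convex combination of at most four of its values. Apply Theorem 1(b) to those profiles.

(b) First suppose that $s_\epsilon>1+1/M$, so that $G$ is strictly convex near $x_\epsilon$. This case reflects the known behavior of outage-optimal covariances [6]. Use one layer of rate $\log(1+Ps')$ and covariance $\frac PM(\mathbf I+\mathbf D)$, with $\mathbf D$ small, nonzero, Hermitian and traceless. A user decodes with probability $E\,G((1+\mathbf u^\dagger\mathbf D\mathbf u)/s')$. This exceeds $G(x_\epsilon)$ at $s'=s_\epsilon$, and hence at some $s'>s_\epsilon$. By (9), no profile of cost at most $P$ covers at a rate above $\log(1+Ps_\epsilon)$.

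Now suppose that $s_\epsilon\le1+1/M$. Define $s_1\in(s_c,s_\epsilon)$ by $\kappa(s_1)=2$, and put $x_1=1/s_1$ and $R_\epsilon=Ps_1$. By concavity, $G(x)\le G(x_1)+G'(x_1)(x-x_1)$ for $x\ge x_\epsilon$. Also, $G(x)\le m(s_c)x\le G'(x_1)x$ for all $x$. A profile that covers at rate $R_\epsilon$ has $\xi\ge x_\epsilon$ on $(0,R_\epsilon]$. Use the first bound there and the second for $r>R_\epsilon$. If the cost is at most $P$, we obtain

$$E\varphi(s)\le R_\epsilon G(x_1)+G'(x_1)(P-x_1R_\epsilon)=R_\epsilon G(x_1).$$

To beat this, take messages $W_1$ and $W_2$ of rates $(1-\theta)R_\epsilon$ and $\theta R_\epsilon$. Antennas $2,\dots,M$ send a Gaussian codeword indexed by $W_1$. Antenna $1$ sends an independent Gaussian codeword indexed by $(W_1,W_2)$. All entries have variance $P/M$. Put $b=|u_1|^2$. Joint decoding recovers both messages if

$$R_\epsilon<\log(1+Ps)\quad\text{and}\quad\theta R_\epsilon<\log(1+Psb).$$

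Treating antenna $1$ as noise recovers $W_1$ if $(1-\theta)R_\epsilon<\log\frac{1+Ps}{1+Psb}$.

As $P\to0$, the probability of the first event tends to $E\,G(x_1\min(1,b/\theta))$. This exceeds $G(x_\epsilon)$ for small $\theta$, so the scheme covers at rate $R_\epsilon$. Moreover,

$$\liminf_{P\to0}\frac{R_{ave}}{R_\epsilon}-G(x_1)\ge E\left[1_{\{b<\theta\}}\left((1-\theta)G\Big(x_1\frac{1-b}{1-\theta}\Big)+\theta G\Big(\frac{x_1b}\theta\Big)-G(x_1)\right)\right].$$

The density of $b$ is $(M-1)(1-b)^{M-2}$. With $b=\theta y$, the right side becomes

$$(M-1)\theta^2\left[\tfrac12x_1G'(x_1)-G(x_1)+\int_0^1G(x_1y)\,dy\right]+O(\theta^3).$$

The first two terms in the bracket cancel because $\kappa(s_1)=2$. The expression is therefore positive for small $\theta$. ■

## V. Soft Coverage Constraint

Under the soft constraint, no restriction on the parameters is needed.

**Theorem 4** *For all $M$, $N$ and $P$, the soft capacity region is the set of nonnegative pairs satisfying, for every $\alpha\in[0,1]$,*

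$$\alpha R_{ave}+(1-\alpha)R_{mul}\le\int_0^P\max_{s>0}\frac{s\,[\alpha\bar F(s)+(1-\alpha)\bar F(s)^N]}{1+ps}\,dp.\tag{12}$$

*Isotropic superposition coding achieves this region. In particular, the expected capacity of the MISO channel is $R_{opt}(M)=\Phi_{\bar F}(P)$.*

*Proof:* For any scheme, put $\bar\varphi(s)=E_{\mathbf u}\varphi_{\mathbf u}(s)$. The cost (4) is convex, so (6) gives $\mathcal E(\bar\varphi)\le P$. Clearly $R_{ave}=E\bar\varphi(s)$. The user with the smallest gain has a uniform direction, independent of all the gains. Bounding the minimum rate by this user's rate gives

$$R_{mul}\le E\,\bar\varphi(\min_is_i).$$

Thus the isotropic scheme with profile $\bar\varphi$ dominates the given scheme.

The pairs $(E\varphi(\min_is_i),E\varphi(s))$ with $\mathcal E(\varphi)\le P$ form a convex set. All these profiles satisfy $\varphi(s)\le\log(1+Ps)$. So the set is compact, by Helly's selection theorem, Fatou's lemma and dominated convergence. The region is therefore determined by its supporting lines with nonnegative normals. Lemma 2 with $w=\alpha\bar F+(1-\alpha)\bar F^N$ identifies them as (12). ■

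The reduction to $\bar\varphi$ uses only that the directions are uniform and independent of the gains. Isotropic superposition coding thus remains optimal with arbitrary path loss and shadowing.

The global maximum in (12) matters even for $M=1$. Equation (46) of [1] uses the stationary solution $I(s)=-w/(s^2w')-1/s$, whose power density $-I'$ has the sign of $(-s^2w')'$. For $N=100$ and $\alpha=1/2$, this sign is negative at $s=0.03$, where $I\approx157$. For large $P$, that solution is not a valid power allocation, whereas (8) always is. The same need for gaps in the layering arises in [10].

We can now determine how many antennas are needed to serve the worst user almost as well as a typical one.

**Theorem 5** *Fix $P$ and $0<\Delta<R_{opt}(1)$. Let $M_\Delta(N)$ be the least $M$ for which some scheme has $R_{mul}\ge R_{opt}(M)-\Delta$. Then*

$$\lim_{N\to\infty}\frac{M_\Delta(N)}{\log N}=\frac1{\theta-1-\log\theta},\qquad \theta=\frac{(1+P)e^{-\Delta}-1}{P}.\tag{13}$$

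*Proof:* Since $R_{opt}(1)\le\log(1+P)$, we have $0<\theta<1$. Put $\Lambda(s)=s-1-\log s$, with $\Lambda(0)=\infty$. By Cramér's theorem, $1-\bar F(s)=e^{-M(\Lambda(s)+o(1))}$ for $0<s<1$.

Suppose that $M\to\infty$ and $(\log N)/M\to\Lambda(\vartheta)$, where $0\le\vartheta<1$. Then $\bar F(s)^N\to1_{\{s<\vartheta\}}$ for $s\ne\vartheta$, and $\bar F(s)\to1_{\{s<1\}}$ for $s\ne1$. These functions are monotone, and $s\bar F(s)\le\min(1,2/s)$ by Markov's inequality. So the inner maximum in (12) converges boundedly to $\vartheta/(1+p\vartheta)$ for $\alpha=0$, and to $1/(1+p)$ for $\alpha=1$.

Hence the largest $R_{mul}$ tends to $\log(1+P\vartheta)$, and $R_{opt}(M)$ tends to $\log(1+P)$. The requirement is eventually met if $\vartheta>\theta$ and eventually fails if $\vartheta<\theta$.

If instead $M$ stays bounded as $N\to\infty$, the largest $R_{mul}$ tends to zero. The requirement again fails, since $R_{opt}(M)\ge R_{opt}(1)>\Delta$ (antennas may be left idle). Passing to subsequences gives (13). ■

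As $\Delta\to0$, the limit in (13) is asymptotic to $2P^2/((1+P)^2\Delta^2)$, the constant in the sufficient condition of [1, Theorem 4]. Theorem 5 gives the exact constant for fixed $\Delta$ and shows that no code improves it.

## VI. Extension to MIMO

Now let $M\ge2$, and give each receiver $L\ge2$ antennas and a channel matrix $\mathbf H$ with i.i.d. $\mathcal{CN}(0,1)$ entries. Let $C(P)$ be the supremum of $R_{ave}$ over all schemes. We show that isotropic layering misses even this end point of the capacity regions.

Write $\mathbf H^\dagger\mathbf H=t\mathbf S$ with $\operatorname{tr}\mathbf S=1$. The variable $t$ has the Gamma law of shape $ML$ and is independent of $\mathbf H/\sqrt t$. In this section $f$, $\bar F$ and $\kappa$ refer to $t$, and $t_c$ solves $\kappa(t_c)=1$. Put

$$q=\frac PM,\qquad g(t)=t\bar F(t),\qquad c=-g''(t_c)>0,\qquad \beta=\frac{g(t_c)}{ct_c^2},\qquad \sigma=\operatorname{tr}\mathbf S^2,$$

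and $J(t,\mathbf K)=\log\det(\mathbf I+t\mathbf K\mathbf S)$. Let $\lambda_i$ be the eigenvalues of $\mathbf S$. Note that $g'(t_c)=0$. Also, $\sigma\in[1/M,1]$ has no atoms, being a nonconstant rational function of the real coordinates of $\mathbf H$.

A *layered code* sends finitely many independent messages of rates $\rho_j$, using independent Gaussian codebooks with covariances $\mathbf Q_j\succ0$. Write $\rho(B)$ and $\mathbf Q(B)$ for sums over $j\in B$. Let $B^*$ be the smallest minimizer of the submodular function $J(t,\mathbf Q(B))-\rho(B)$. By [13, Theorem 1], the complement of $B^*$ is the largest set of layers that can be decoded jointly with the others treated as noise. The decoding inequalities are strict almost surely, so the code achieves $R=\sum_{j\notin B^*}\rho_j$.

Let $C_{iso}(P)$ be the supremum of $E[R]$ over layered codes of power at most $P$ in which every $\mathbf Q_j$ is a multiple of $\mathbf I$. This is at least the rate of successive decoding.

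Fix $\mathbf S$ and put $\mathbf K^*(t)=\mathbf Q(B^*)$. The function

$$R+J(t,\mathbf K^*(t))=\min_B\,[\rho(B^c)+J(t,\mathbf Q(B))]$$

is Lipschitz in $t$ and vanishes at $t=0$. Its derivative is almost everywhere $\partial_tJ(t,\mathbf K)$ evaluated at $\mathbf K=\mathbf K^*(t)$. Integration by parts gives

$$E[R\mid\mathbf S]=\int_0^\infty\Gamma(t,\mathbf K^*(t))\,dt,\qquad \Gamma(t,\mathbf K)=\partial_t[\bar F(t)J(t,\mathbf K)].\tag{14}$$

For small $q$ we study codes of the form

$$\mathbf Q_j=q\pi_j(\mathbf I+qt_c\mathbf A_j),\qquad \rho_j=q\pi_j(t_c+qt_c^2a_j).\tag{15}$$

Here $\pi_j>0$, $\sum_j\pi_j=1$, the $\mathbf A_j$ are Hermitian, $\sum_j\pi_j\mathbf A_j=\mathbf 0$, and $|a_j|,\|\mathbf A_j\|\le C_0$.

**Lemma 3** *For small $q$, every isotropic layered code with $\sum_j\mathbf Q_j=q\mathbf I$ is matched or exceeded in expected rate by a code (15) with all $\mathbf A_j=\mathbf 0$, where $C_0$ depends only on $M$ and $L$.*

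*Proof:* Write $\mathbf Q_j=p_j\mathbf I$. Let $\varrho$ be the nonincreasing step function on $[0,q]$ that takes the value $\rho_j/p_j$ on an interval of length $p_j$. Then $\mathbf K^*=p^*\mathbf I$, where $p^*$ is the smallest minimizer of

$$\int_0^p[T(t,v)-\varrho(v)]\,dv,\qquad T(t,v)=\sum_i\frac{t\lambda_i}{1+vt\lambda_i}.$$

Indeed, a set of layers with $\mathbf Q(B)=p\mathbf I$ has $\rho(B)\le\int_0^p\varrho$, and the displayed function is strictly concave between breakpoints.

We have $t/(1+qt)\le T\le t$ and $1/(1+qt)\le t\,\partial_tT/T\le1$. Also,

$$\partial_p\Gamma(t,p\mathbf I)=\frac{\bar FT}t\left(\frac{t\,\partial_tT}T-\kappa\right).$$

Define $t_-=t_c-O(q)$ by $\kappa(t_-)(1+qt_-)=1$. Then $\Gamma(t,p\mathbf I)$ is nonincreasing in $p$ for $t\ge t_c$, and nondecreasing in $p$ for $t\le t_-$.

Replace $\varrho$ by $\min(\varrho,t_c)$. This adds a nondecreasing function of $p$ to the objective, so $p^*$ does not increase. For $t<t_c$, both the old and the new integrand are negative on the initial interval where they differ, so $p^*$ is unchanged. By (14), the expected rate does not decrease.

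Next replace $\varrho$ by $\max(\varrho,\,t_-/(1+qt_-))$. Now $p^*$ does not decrease. For $t>t_-$, both integrands are positive on the final interval where they differ, so $p^*$ is unchanged. Again the expected rate does not decrease. All ratios $\rho_j/p_j$ now lie in $[t_c-O(q),t_c]$. ■

Let $\Pi$ be the projection in $L^2[0,1]$ onto nonincreasing functions. It preserves means and is 1-Lipschitz, and $\Pi a$ is the derivative of the least concave majorant of $\tau\mapsto\int_0^\tau a$ [14]. Define

$$\ell(a,\sigma)=\int_0^1\left(\tfrac12\zeta(v)^2+\beta\sigma v\,\zeta(v)\right)dv,\qquad \zeta=\Pi\big(a(v)+\sigma v\big).$$

For a code (15), let $a_{\mathbf S}$ be the nonincreasing step function on $[0,1]$ that takes the value $a_j-\operatorname{tr}(\mathbf A_j\mathbf S)$ on an interval of length $\pi_j$.

**Lemma 4** *For codes (15), with an error constant depending only on $C_0$, $M$ and $L$,*

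$$E[R\mid\mathbf S]=\bar F(t_c)J(t_c,q\mathbf I)-ct_c^4\,\ell(a_{\mathbf S},\sigma)\,q^3+O(q^{7/2}).\tag{16}$$

*Proof:* Put $t=t_c+qt_c^2z$. Adding layer $j$ to any set raises $J$ by an amount between $\frac t{1+qt}\operatorname{tr}(\mathbf Q_j\mathbf S)$ and $t\operatorname{tr}(\mathbf Q_j\mathbf S)$. Hence, for a large constant $z_0$, no layer is decoded when $z<-z_0$ and all are decoded when $z>z_0$. We also take $z_0>\sup|\zeta|$, where $\zeta=\Pi(a_{\mathbf S}+\sigma v)$.

Let $|z|\le z_0$ and $\tau=\sum_{j\in B}\pi_j$. Expanding the logarithm gives

$$\frac{J(t,\mathbf Q(B))-\rho(B)}{q^2t_c^2}=z\tau-\sum_{j\in B}\pi_j\big(a_j-\operatorname{tr}(\mathbf A_j\mathbf S)\big)-\frac{\sigma\tau^2}2+O(q).$$

Apart from the error, the right side is at least

$$\Psi_z(\tau)=\int_0^\tau\big(z-a_{\mathbf S}(v)-\sigma v\big)\,dv.$$

Equality holds when $B$ is an initial segment in the order defining $a_{\mathbf S}$. Since $\Psi_z$ is piecewise concave, such a segment attains its minimum. So the value $\tau_q(z)$ belonging to $B^*$ minimizes $\Psi_z$ to within $O(q)$.

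Let $\tau_0(z)$ be an exact minimizer; it is nonincreasing in $z$. Comparing with the minimizers of $\Psi_{z\pm\sqrt q}(\tau)=\Psi_z(\tau)\pm\sqrt q\,\tau$ gives

$$\tau_0(z+\sqrt q)-O(\sqrt q)\le\tau_q(z)\le\tau_0(z-\sqrt q)+O(\sqrt q).$$

Therefore $\int_{-z_0}^{z_0}|\tau_q-\tau_0|\,dz=O(\sqrt q)$.

For $\mathbf K=\mathbf Q(B)=q\tau\mathbf I+O(q^2)$, we have

$$\Gamma(t,\mathbf K)=g'\operatorname{tr}(\mathbf K\mathbf S)-\tfrac12(tg)'\operatorname{tr}\big((\mathbf K\mathbf S)^2\big)+O(q^3)=-ct_c^2q^2\int_0^\tau(z+\beta\sigma v)\,dv+O(q^3).$$

Subtract $\int_0^{t_c}\Gamma(t,q\mathbf I)\,dt=\bar F(t_c)J(t_c,q\mathbf I)$ from (14). What remains is

$$-ct_c^4q^3\int_{-z_0}^{z_0}\!\int_0^1(z+\beta\sigma v)\big(1_{\{v<\tau_0(z)\}}-1_{\{z<0\}}\big)\,dv\,dz+O(q^{7/2}).$$

By the concave majorant description of $\Pi$, the conditions $v<\tau_0(z)$ and $z<\zeta(v)$ agree almost everywhere. Integrating in $z$ proves (16). ■

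An isotropic code must use the same function $a$ for every $\mathbf S$. The matrices $\mathbf A_j$ let the spread of $a_{\mathbf S}$ grow with $\sigma$, and this turns out to be a strict advantage.

**Lemma 5** *There is a finite family $(\pi_j,a_j,\mathbf A_j)$ as in (15) such that*

$$E\,\ell(a_{\mathbf S},\sigma)<\inf_aE\,\ell(a,\sigma),$$

*where the infimum is over deterministic nonincreasing step functions.*

*Proof:* Put $\chi(v)=\frac12-v$, so that $\|\chi\|^2=1/12$. Write $a=\bar a+b$, where $\bar a$ is constant and $b$ has mean zero. With $y=\Pi(b-\sigma\chi)$,

$$\ell(a,\sigma)=\ell_0(\bar a,\sigma)+\tfrac12\|y\|^2-\beta\sigma\langle y,\chi\rangle,\tag{17}$$

where $\ell_0=\frac12(\bar a+\frac\sigma2)(\bar a+\frac\sigma2+\beta\sigma)$. Let $\bar a_*$ minimize $E\ell_0(\bar a,\sigma)$.

*Step 1: linear functions.* If $b=\gamma\chi$ with $\gamma\ge0$, then $y=(\gamma-\sigma)_+\chi$. The last two terms of (17) have mean

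$$\Theta(\gamma)=\tfrac1{24}E\big[(\gamma-\sigma)_+^2-2\beta\sigma(\gamma-\sigma)_+\big].$$

This function vanishes up to the essential infimum of $\sigma$, is negative just above it, and tends to infinity. So it has a negative minimum at some $\gamma_*>0$. As $\sigma$ has no atoms, $\Theta$ is differentiable, and

$$E\big[(\gamma_*-(1+\beta)\sigma)1_{\{\sigma<\gamma_*\}}\big]=0.\tag{18}$$

*Step 2: no step function is better.* Fix a nonincreasing step function $b$ of mean zero, and regard $\sigma>0$ as a parameter. The primitive of $b-\sigma\chi$ is strictly convex between breakpoints, so it touches its least concave majorant only at breakpoints. These contact points divide $[0,1]$ into blocks. If $\mathsf A$ denotes averaging over each block, then $y=\mathsf A(b-\sigma\chi)$.

A contact point $\tau_1$ for $\sigma$ is also a contact point for every $\sigma'<\sigma$. Indeed, lowering the parameter adds $-(\sigma-\sigma')(\tau-\tau_1)^2/2$ to the primitive, up to an affine function. Hence blocks can only merge as $\sigma$ grows. For large $\sigma$ there is one block, and $y=0$.

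Let $D(\sigma)=\frac12\|y\|^2$. Between mergers, $D'=-\langle y,\chi\rangle$ and $D''=\|\mathsf A\chi\|^2$. Since $y$ is continuous in $\sigma$, so is $D'$. The function $D''$ is nonincreasing, at most $1/12$, and eventually zero. Integrating twice from infinity gives

$$D(\sigma)=\tfrac1{24}\int(\gamma-\sigma)_+^2\,d\nu(\gamma)$$

for a positive measure $\nu$ of mass at most one.

The last two terms of (17) equal $D+\beta\sigma D'$. Their mean is $\int\Theta\,d\nu$, which is at least $\Theta(\gamma_*)$ because $\Theta(\gamma_*)<0$. Thus

$$\inf_aE\,\ell(a,\sigma)\ge E\,\ell(\bar a_*+\gamma_*\chi,\sigma).\tag{19}$$

*Step 3: a non-isotropic improvement.* Fix an orthonormal basis of the traceless Hermitian matrices, and let $\mathbf A$ be uniform on its elements and their negatives. For fixed $\mathbf S$, the variable $Y=\operatorname{tr}(\mathbf A\mathbf S)$ is symmetric, with variance

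$$\omega=\frac{\sigma-1/M}{M^2-1}.$$

Choose a smooth $\psi\not\equiv0$ with compact support in $(0,1)$. For the moment, index the layers by $(v,\mathbf A)$, with $v$ uniform on $[0,1]$ and independent of $\mathbf A$. Give this layer the scalar parameter $\bar a_*+\gamma_*\chi(v)$ and the matrix parameter $\eta\gamma_*\psi(v)\mathbf A$. Then $a_{\mathbf S}$ is the decreasing rearrangement of

$$\bar a_*+\gamma_*\big(\tfrac12-v-\eta Y\psi(v)\big),$$

and its mean is $\bar a_*$.

For small $\eta$, the map $v\mapsto v+\eta Y\psi(v)$ is a diffeomorphism of $[0,1]$. Its inverse is $v-\eta Y\psi+\eta^2Y^2\psi\psi'+O(\eta^3)$ in $C^1$. Averaging over $Y$ shows that the distribution function of $v+\eta Y\psi(v)$ is $v+\eta^2\omega\psi\psi'+O(\eta^3)$. Inverting once more, we obtain, in $C^1$ and uniformly in $\mathbf S$,

$$a_{\mathbf S}=\bar a_*+\gamma_*\chi+\eta^2\gamma_*\omega\,\psi\psi'+O(\eta^3).$$

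Put $b=a_{\mathbf S}-\bar a_*$. If $\sigma<\gamma_*$, then $b-\sigma\chi$ is decreasing for small $\eta$, and so equals $y$. If $\sigma>\gamma_*$, it is increasing for small $\eta$, and $y=0$. Also $\langle\chi,\psi\psi'\rangle=\frac12\|\psi\|^2$. By (17) and dominated convergence, which applies because $\Pi$ is Lipschitz,

$$\lim_{\eta\to0}\frac{E\ell(a_{\mathbf S},\sigma)-E\ell(\bar a_*+\gamma_*\chi,\sigma)}{\eta^2}=\frac{\gamma_*\|\psi\|^2}2\,E\big[\omega\,(\gamma_*-(1+\beta)\sigma)1_{\{\sigma<\gamma_*\}}\big].$$

By (18), we may replace $\sigma-1/M$ in $\omega$ by $\sigma-\gamma_*/(1+\beta)$. The last expectation therefore equals

$$-\frac{E\big[(\gamma_*-(1+\beta)\sigma)^21_{\{\sigma<\gamma_*\}}\big]}{(1+\beta)(M^2-1)}<0.$$

Fix a small $\eta$ for which the improvement over (19) is strict, and round $v$ to a fine finite grid. This changes $a_{\mathbf S}$ by a uniformly small amount and keeps $\sum_j\pi_j\mathbf A_j=\mathbf 0$. The strict inequality survives. ■

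**Theorem 6** *Let $M,L\ge2$. For every $P$,*

$$C(P)\le E\sum_i\Phi_{\bar F}(P\lambda_i/M).\tag{20}$$

*Moreover, there are constants $c_1,c_2>0$, depending only on $M$ and $L$, such that for all sufficiently small $P$,*

$$c_1P^3\le C(P)-C_{iso}(P)\le c_2P^3.\tag{21}$$

*Proof:* Take any scheme, and let $\mathbf K$ be as in the proof of Theorem 1. Fix the direction $\mathbf H/\sqrt t$, and let $\mathbf u_i$ be the eigenvectors of $\mathbf S$. Consider gains $t_1<\dots<t_k$. Receiver $j$ sees parallel channels whose outputs $Y_j^i$ are $\sqrt{\lambda_i}\,\mathbf u_i^\dagger\mathbf X^n$ plus noise of variance $1/t_j$. Couple the noises, independently for each $i$, so that the receivers are physically degraded.

Define $V_j$ as in Theorem 1, and put $V_j^i=(V_j,Y_1^{<i},\dots,Y_j^{<i})$. Then

$$I(V_j;Y_j|V_{j-1})=\sum_i\big[h(Y_j^i|V_{j-1},Y_j^{<i})-h(Y_j^i|V_j,Y_j^{<i})\big]\le\sum_iI(V_j^i;Y_j^i|V_{j-1}^i).$$

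For the inequality, note that conditioning also on the degraded outputs $Y_1^{<i},\dots,Y_{j-1}^{<i}$ changes neither entropy, and then drop $Y_j^{<i}$ from the first.

Multiply by $\bar F(t_j)/n$, sum over $j$, and apply Lemmas 1 and 2 to each $i$. Letting $n\to\infty$ and refining the grid bounds the expected rate on this ray by $\sum_i\Phi_{\bar F}(\lambda_i\mathbf u_i^\dagger\mathbf K\mathbf u_i)$. Given the eigenvalues, each $\mathbf u_i$ with $\lambda_i>0$ is uniform up to phase. Concavity of $\Phi_{\bar F}$ now gives (20).

The maximizer of $g(t)/(1+pt)$ solves $\kappa(t)(1+pt)=1$, so it is $t_c-O(p)$. The maximum is therefore $g(t_c)/(1+pt_c)+O(p^2)$, and

$$\Phi_{\bar F}(b)=\bar F(t_c)\log(1+t_cb)+O(b^3).$$

Hence (20) gives $C(P)\le\bar F(t_c)EJ(t_c,q\mathbf I)+O(q^3)$. By Lemma 4, one isotropic layer attains this value up to $O(q^3)$. This proves the upper bound in (21).

Finally, Lemmas 3 and 4 give

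$$C_{iso}(P)\le\bar F(t_c)EJ(t_c,q\mathbf I)-ct_c^4q^3\inf_aE\,\ell(a,\sigma)+O(q^{7/2}).$$

This also covers codes that use less than full power, because the sum of the first two terms increases with $q$ near zero. By Lemma 4, the code from Lemma 5 exceeds this bound by a positive multiple of $q^3$. This proves the lower bound in (21). ■

Theorem 4, Theorem 6 and the degradedness of the SIMO channel together give a dichotomy. Under i.i.d. Rayleigh fading, isotropic layering achieves the expected capacity at every power if and only if one end of the link has a single antenna.

## VII. Conclusion

For single-antenna users, the degraded converse applied along rays shows that isotropic superposition coding achieves the soft coverage region for every number of transmit antennas. It also achieves the hard coverage region when $\kappa(s_\epsilon)\le1$, and for every outage probability when time sharing across blocks is allowed. These statements cannot be extended without qualification. At low power, non-isotropic codes do strictly better when $\kappa(s_\epsilon)>2$ and time sharing is excluded, and also when both ends have several antennas.

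Two problems remain open. Without time sharing, the hard coverage region for $M\ge2$ and $\kappa(s_\epsilon)>1$ is determined here only up to the power factor in Corollary 1. For multi-antenna receivers, the expected capacity is determined only up to $O(P^3)$ at low power.
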